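# The even filtration on topological cyclic homology and algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn–Raksit–Wilson construct the motivic filtration on $\mathrm{TC}(R)$ from the circle action and Frobenius on $\mathrm{THH}(R)$. We prove that it is simply the even filtration of the commutative ring spectrum $\mathrm{TC}(R)$. This holds for local quasisyntomic rings that are $p$-torsion-free or of characteristic $p$, and for ring spectra such as $\mathrm{MU}$, $\mathrm{ku}$ and $\ell$. It follows that the motivic filtration on the $p$-adic K-theory of any strictly henselian regular local ring is the even filtration. We also prove an algebraic counterpart: Positselski's Koszulity conjecture holds for separably closed fields of characteristic $p$ and for strictly henselian discretely valued fields of mixed characteristic.

**Contents.** 1. Introduction. 2. Covers of cyclotomic rings. 3. Units and relative Hochschild homology. 4. Comparison theorems. 5. Koszulity.

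## §1. Introduction

In [HRW], Hahn, Raksit and Wilson attach to every $\mathbb E_\infty$-ring $A$ its *even filtration* $\mathrm{fil}^\star_{\mathrm{ev}}A$. This is the limit of the double-speed Postnikov filtrations of the even $\mathbb E_\infty$-rings that receive a map from $A$. For the sphere it gives the Adams–Novikov filtration. For $\mathrm{THH}(R)$ it gives the motivic filtration of Bhatt–Morrow–Scholze [BMS], and extends that filtration to many ring spectra $R$.

The motivic filtration on $\mathrm{TC}(R)$, whose graded pieces are the syntomic cohomology of $R$, is obtained in a different way. One applies to $\mathrm{THH}(R)$ a variant of the even filtration that remembers the whole cyclotomic structure. But $\mathrm{TC}(R)$ and $\mathrm K(R)$ are themselves $\mathbb E_\infty$-rings, so they have even filtrations of their own.

**Question 1.0.1.** Is the motivic filtration on $\mathrm{TC}(R)$, or on $\mathrm K(R)$, the even filtration of that ring?

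A positive answer means that motivic cohomology can be extracted from the multiplication on K-theory, with no further input. It does not follow formally from quasisyntomic descent, because $\mathrm{TC}$ does not carry tensor products of rings to tensor products. We give a positive answer for $\mathrm{TC}$ locally in the Zariski topology, and for $\mathrm K$ locally in the étale topology.

### 1.1. The comparison theorem

Fix a prime $p$. All spectra are $p$-completed, and $\mathrm{fil}^\star_{\mathrm{ev}}$ denotes the $p$-complete even filtration (see §2.1).

**Definition 1.1.1.** A connective, even $\mathbb E_\infty$-ring $R$ is *admissible* if:

1. the algebraic cotangent complex of $\pi_*R$ over $\mathbb Z$ has $p$-complete Tor-amplitude in $[0,1]$;
2. $\pi_0R$ is generated as a ring by its units;
3. either $\pi_*R$ is $p$-torsion-free, or $R$ is a discrete $\mathbb F_p$-algebra.

**Example 1.1.2.** Condition (2) holds whenever $\pi_0R$ is local. So every $p$-complete regular local ring is admissible, and so are the $p$-completions of $\mathrm{MU}$, $\mathrm{ku}$, $\ell$ and $\mathrm{tmf}_1(3)$.

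**Theorem 1.1.3.** *For admissible $R$, there is a natural equivalence of filtered $\mathbb E_\infty$-rings*
$$\mathrm{fil}^\star_{\mathrm{ev}}\mathrm{TC}(R)\simeq \mathrm{fil}^\star_{\mathrm{mot}}\mathrm{TC}(R).$$

**Corollary 1.1.4.** *If $R$ is admissible and $\pi_0R$ is strictly henselian, then the cyclotomic trace induces an equivalence $\mathrm{fil}^\star_{\mathrm{ev}}\mathrm K(R)\simeq\mathrm{fil}^\star_{\mathrm{mot}}\mathrm{TC}(R)$.*

**Corollary 1.1.5.** *Let $\mathcal O$ be a strictly henselian regular local ring of any characteristic. For $i\geq0$,*
$$\mathrm{gr}^i_{\mathrm{ev}}\mathrm K(\mathcal O)\simeq \mathbb Z_p(i)(\mathcal O)[2i].$$
*Here $\mathbb Z_p(i)$ is the syntomic complex if the residue characteristic is $p$, and the étale Tate twist otherwise.*

**Remark 1.1.6.** For admissible $R$ and $R'$, every $\mathbb E_\infty$-ring map $\mathrm{TC}(R)\to\mathrm{TC}(R')$ therefore respects the motivic filtrations, whether or not it comes from a map $R\to R'$. In particular, syntomic cohomology is an invariant of the ring spectrum $\mathrm{TC}(R)$. The motivic spectral sequence for $\mathrm{TC}(\ell)$, computed in [HRW, §6] following a prediction of Rognes [Rog], is the spectral sequence of the even filtration on $\mathrm{TC}(\ell)$.

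### 1.2. Even covers of topological cyclic homology

We deduce Theorem 1.1.3 from the existence of a flat cover of $\mathrm{TC}(R)$ by an even ring.

**Theorem 1.2.1.** *For admissible $R$, there is an evenly faithfully flat map $\mathrm{TC}(R)\to B$, with $B$ even and $\pi_*B$ $p$-torsion-free, such that*
$$\mathrm{fil}^\star_{\mathrm{mot}}\mathrm{TC}(R)\simeq\lim_\Delta\ \tau_{\geq2\star}\big(B^{\otimes_{\mathrm{TC}(R)}\bullet+1}\big).$$
*Thus the syntomic cohomology of $R$ is the cohomology of the $p$-completely flat Hopf algebroid $(\pi_*B,\ \pi_*(B\otimes_{\mathrm{TC}(R)}B))$.*

The idea is to kill odd classes in $\mathrm{TC}(R)$, and at the same time in $\mathrm{THH}(R)$. Let $W$ be a weak product of Wilson spaces mapping to the units of $R$. Taking logarithmic derivatives gives a map $\mathbb S[\mathrm BW]\to\mathrm{TC}(R)$, and base change along $\mathbb S[\mathrm BW]\to\mathbb S$ has three properties:

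- it is flat;
- it commutes with $\mathrm{TC}$;
- it turns $\mathrm{THH}(R)$ into $\mathrm{THH}(R/\mathbb S[W])$, which is even when $W$ is large enough.

After this step, $\mathrm{TC}$ is the fiber of a map between even spectra. That removes the obstructions to killing its remaining odd classes in the same way.

**Remark 1.2.2.** The use of Wilson spaces to produce flat covers comes from [HRW, §3]. Descent from relative $\mathrm{THH}$ is used in [BMS, LW, AKN]. Bhatt–Scholze [BS, Theorem 14.1] proved that $\mathrm{TC}$ of discrete rings is even locally in the quasisyntomic topology, which is a statement about covers of $R$ and not of $\mathrm{TC}(R)$. To my knowledge, the closest work on Question 1.0.1 is an unpublished comparison, announced by Burklund and Krause, for the K-theory of global and local fields.

### 1.3. Koszulity

Let $F$ be a field of characteristic $p$. By Geisser–Levine [GL], the mod $p$ K-groups of $F$ form the Milnor ring $\mathrm K^M_*(F)/p$. The Künneth spectral sequence for $\mathbb Z_p\otimes_{\mathrm K(F)}\mathbb Z_p$ is therefore even when this ring is Koszul. This links Question 1.0.1 to the conjecture of Positselski and Vishik that mod $p$ Milnor K-theory is Koszul [PV], and to Positselski's stronger conjecture that the ideal of Steinberg relations is a Koszul module [Pos05].

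**Theorem 1.3.1.** *Let $E$ be one of the following fields:*

1. *a separably closed field of characteristic $p$;*
2. *a henselian discretely valued field of characteristic $0$ whose residue field is separably closed of characteristic $p$, with $\sqrt{-1}\in E$ if $p=2$.*

*Put $\Lambda=\Lambda^*(E^\times/p)$. Then $\mathrm{Tor}^\Lambda_j(\mathrm K^M_*(E)/p,\mathbb F_p)$ vanishes in internal degrees greater than $j+1$. Consequently the kernel of $\Lambda\to \mathrm K^M_*(E)/p$ is a Koszul module, and $\mathrm K^M_*(E)/p$ is a Koszul algebra.*

The (residue) field of characteristic $p$ may be imperfect of arbitrary $p$-rank. In case (2), if $\mu_p\subset E$, the theorem says that the Galois cohomology ring $\mathrm H^*(E,\mathbb F_p)$ is Koszul. For local and global fields, Koszulity was proved in [Pos14].

**Remark 1.3.2.** We do not settle Question 1.0.1 in full. For the K-theory of an arbitrary field it remains open, as does the Koszulity conjecture. Our argument also does not cover non-even ring spectra such as $\mathrm{ko}$ and $\mathrm{tmf}$.

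### 1.4. Conventions

1. Except in §3.2 and §5, spectra, tensor products and colimits are implicitly $p$-completed.
2. A *cyclotomic ring* is a connective $p$-typical cyclotomic $\mathbb E_\infty$-ring. For such $A$ we write $\mathrm{TC}^-(A)=A^{\mathrm hS^1}$ and $\mathrm{TP}(A)=A^{\mathrm tS^1}$, so that $\mathrm{TC}(A)=\mathrm{fib}(\varphi-\mathrm{can})$. For an ordinary $\mathbb E_\infty$-ring $R$, $\mathrm{TC}(R)$ means $\mathrm{TC}(\mathrm{THH}(R))$.
3. We write $\mathbb S[X]=\Sigma^\infty_+X$. The functor $\mathbb S[\Omega^\infty(-)]$ from connective spectra to $\mathbb E_\infty$-rings is left adjoint to $\mathrm{gl}_1$.
4. A map is *$1$-connective* if its fiber is.

## §2. Covers of cyclotomic rings

In this section we isolate a class of maps along which both filtrations in Theorem 1.1.3 satisfy descent, and we give two sources of examples.

### 2.1. Preliminaries

**Recollection 2.1.1** ([HRW, §§2.1–2.2])**.** Call an $\mathbb E_\infty$-ring a *test ring* if it is even, $p$-complete, and of bounded $p$-power torsion. By definition, $\mathrm{fil}^\star_{\mathrm{ev}}A$ is the limit of $\tau_{\geq2\star}C$ over the test rings $C$ under $A$.

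For a cyclotomic ring $A$, let $\mathrm{fil}^\star_{\mathrm{TC}}A$ be the limit of
$$\mathrm{fib}\big(\varphi-\mathrm{can}:\tau_{\geq2\star}\mathrm{TC}^-(C)\to\tau_{\geq2\star}\mathrm{TP}(C)\big)$$
over the bounded below cyclotomic $A$-algebras $C$ that are test rings. By definition, $\mathrm{fil}^\star_{\mathrm{mot}}\mathrm{TC}(R)=\mathrm{fil}^\star_{\mathrm{TC}}\mathrm{THH}(R)$. For discrete quasisyntomic $R$ this is the filtration of [BMS], by [HRW, §5].

A map $A\to B$ is *eff* (evenly faithfully flat) if, for every test ring $C$ under $A$, the ring $B\otimes_AC$ is even and $p$-completely faithfully flat over $C$. This ring is then again a test ring. Both $\mathrm{fil}^\star_{\mathrm{ev}}$ and $\mathrm{fil}^\star_{\mathrm{TC}}$ satisfy descent along eff maps [HRW, Corollary 2.2.17].

**Lemma 2.1.2.** *Eff maps are closed under base change, composition and filtered colimits.*

*Proof.* The first two claims follow from the definition. For the third, fix a test ring $C$. A filtered colimit of $p$-completely faithfully flat $\pi_*C$-algebras is $p$-completely faithfully flat. Since $\pi_*C$ has bounded $p$-power torsion, the derived $p$-completion of this colimit is discrete [HRW, Remark 2.2.5]. The completed colimit of ring spectra is therefore even and has the required flatness. ∎

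**Recollection 2.1.3** ([Wil], [HRW, §3.1])**.** Call a direct sum $w$ of spectra $\Sigma^{2i}\mathrm{MU}$ with $i\geq0$ a *Wilson spectrum*, and write $W=\Omega^\infty w$. Let $C$ be an even $\mathbb E_\infty$-ring.

- Before completion, $C_*W$ is a localization of a polynomial $\pi_*C$-algebra on even generators. It is polynomial if all $i>0$.
- Every class in $\pi_{2i}\mathrm{gl}_1C$ extends to a map $\Sigma^{2i}\mathrm{MU}\to\mathrm{gl}_1C$.

**Recollection 2.1.4.** We use three facts about $\mathrm{TC}$.

1. It is right adjoint to the symmetric monoidal functor that gives a spectrum the trivial cyclotomic structure [NS, §IV.4]. So an $\mathbb E_\infty$-map $E\to\mathrm{TC}(A)$ makes $A$ a cyclotomic $E$-algebra.
2. On connective cyclotomic spectra, it takes $(-1)$-connective values and commutes with $p$-completed colimits [CMM, §2].
3. For a connective $\mathbb E_\infty$-ring $R$, we have $\pi_{-1}\mathrm{TC}(R)/p\cong\mathrm H^1_{\text{ét}}(\pi_0R/p,\mathbb Z/p)$ [HM, CMM].

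### 2.2. TC-covers

**Definition 2.2.1.** A map of cyclotomic rings $f:A\to A'$ is a *TC-cover* if:

1. both $f$ and $\mathrm{TC}(f)$ are eff;
2. for every cyclotomic ring $A_1$ under $A$, the map
$$\mathrm{TC}(A_1)\otimes_{\mathrm{TC}(A)}\mathrm{TC}(A')\to\mathrm{TC}(A_1\otimes_AA')$$
is an equivalence.

**Lemma 2.2.2.** *TC-covers are closed under base change, composition and filtered colimits, and hence under arbitrary tensor products over $A$.*

*Proof.* Condition (2) is preserved by base change and composition, by pasting pushout squares. It is preserved by filtered colimits, by Recollection 2.1.4(2). It also shows that $\mathrm{TC}$ carries a base change of $f$ to a base change of $\mathrm{TC}(f)$. Condition (1) now follows from Lemma 2.1.2. ∎

**Proposition 2.2.3.** *Let $E\to\mathbb S$ be one of the following augmented $\mathbb E_\infty$-rings:*

1. *$E=\mathbb S[\Omega^\infty\Sigma w]$, for a Wilson spectrum $w$;*
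2. *$E=\mathbb S^{\mathrm B\mathbb Z}$, the cochains on the circle.*

*For any cyclotomic ring $A$ and any $\mathbb E_\infty$-map $E\to\mathrm{TC}(A)$, the map $A\to A\otimes_E\mathbb S$ is a TC-cover, and $\mathrm{TC}(A\otimes_E\mathbb S)\simeq\mathrm{TC}(A)\otimes_E\mathbb S$.*

*Proof.* We first show that $E\to\mathbb S$ is eff. Let $C$ be a test ring under $E$.

In case (1), $\Sigma w$ has only odd cells and $\mathrm{gl}_1C$ has only even homotopy groups. So the map $\Sigma w\to\mathrm{gl}_1C$ is null, and
$$C\otimes_E\mathbb S\simeq C\otimes\mathbb S[\Omega^\infty\Sigma^2w].$$
By Recollection 2.1.3, this is the completion of a free $C$-module on a nonempty set of even generators.

In case (2), the cofiber of the $E$-module map $E\to\mathbb S$ is again $\mathbb S$. The resulting self-map of $\mathbb S$ is zero on homotopy groups, because $E\to\mathbb S$ is surjective on them. The fibers of the powers of this self-map therefore form an exhaustive increasing filtration of $\mathbb S$, all of whose layers are $E$. So $C\otimes_E\mathbb S$ has such a filtration with all layers $C$. Since $C$ is even, it is again the completion of a nonzero free module on even generators.

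Now let $A_1$ be a cyclotomic ring under $A$. For an $E$-module $N$, consider the map
$$\mathrm{TC}(A_1)\otimes_EN\to\mathrm{TC}(A_1\otimes_EN).$$
It is an equivalence for $N=E$. In both cases, $\mathbb S$ is built from $E$ by extensions and colimits, and these operations keep $A_1\otimes_EN$ connective. By Recollection 2.1.4(2), the map is an equivalence for $N=\mathbb S$.

This gives the last assertion and condition (2) of Definition 2.2.1. It also exhibits $A\to A\otimes_E\mathbb S$ and its image under $\mathrm{TC}$ as base changes of $E\to\mathbb S$, which gives condition (1). ∎

### 2.3. Descent

**Definition 2.3.1.** A cyclotomic ring $A$ is *TC-even* if both $A$ and $\mathrm{TC}(A)$ are test rings.

Note that a TC-cover of a TC-even ring is TC-even.

**Proposition 2.3.2.** *On cyclotomic rings $A$ that admit a TC-cover $A\to A'$ with $A'$ TC-even, there is a natural equivalence*
$$\mathrm{fil}^\star_{\mathrm{ev}}\mathrm{TC}(A)\simeq\mathrm{fil}^\star_{\mathrm{TC}}A.$$
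*For any such cover, both sides are $\lim_\Delta\tau_{\geq2\star}\big(\mathrm{TC}(A')^{\otimes_{\mathrm{TC}(A)}\bullet+1}\big)$.*

*Proof.* Suppose first that $A$ is TC-even. Then $\mathrm{TC}^-(A)$, $\mathrm{TP}(A)$ and $\mathrm{TC}(A)$ are all even, so $\varphi-\mathrm{can}$ is surjective on homotopy groups. Hence both filtrations are $\tau_{\geq2\star}\mathrm{TC}(A)$.

In general, let $\Phi(A)$ be the limit of $\tau_{\geq2\star}\mathrm{TC}(A_1)$ over the TC-even rings $A_1$ under $A$. This limit exists by the accessibility argument of [HRW, §2.1]. By the first paragraph, there are natural maps
$$\mathrm{fil}^\star_{\mathrm{ev}}\mathrm{TC}(A)\longrightarrow\Phi(A)\longleftarrow\mathrm{fil}^\star_{\mathrm{TC}}A,$$
which are equivalences when $A$ is TC-even.

Let $A^\bullet$ be the Čech nerve of $A\to A'$. Each $A^m$ is a TC-cover of $A'$, and so is TC-even. It therefore suffices to show that all three functors satisfy descent along $A\to A^\bullet$.

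For $\mathrm{fil}^\star_{\mathrm{TC}}$ this is eff descent. For $\mathrm{fil}^\star_{\mathrm{ev}}\mathrm{TC}$ it is also eff descent, because $\mathrm{TC}(A^\bullet)$ is the Čech nerve of the eff map $\mathrm{TC}(A)\to\mathrm{TC}(A')$.

For $\Phi$, let $A_1$ be a TC-even ring under $A$. The case just treated gives
$$\tau_{\geq2\star}\mathrm{TC}(A_1)\simeq\lim_\Delta\tau_{\geq2\star}\mathrm{TC}(A_1\otimes_AA^\bullet).$$
Take the limit over $A_1$. The functor $A_1\mapsto A_1\otimes_AA^m$ is left adjoint to the forgetful functor from TC-even $A^m$-algebras to TC-even $A$-algebras. So in cosimplicial degree $m$ the limit is $\Phi(A^m)$, as required. ∎

## §3. Units and relative Hochschild homology

The goal of this section is to construct a TC-cover of $\mathrm{THH}(R)$ by an even cyclotomic ring.

### 3.1. Relative Hochschild homology as a base change

**Construction 3.1.1.** Let $w$ be a Wilson spectrum with a map $w\to\mathrm{gl}_1R$, and put $\mathrm BW=\Omega^\infty\Sigma w$.

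Consider the symmetric monoidal functor that sends a space $X$ to $\mathrm{THH}$ of the category of compact local systems of spectra on $X$. Its underlying spectrum is $\mathbb S[\mathcal LX]$. Its assembly map is a symmetric monoidal transformation $\mathbb S[X]\to\mathbb S[\mathcal LX]$. This map is given by constant loops, and its source has the trivial cyclotomic structure.

Taking $X=\mathrm BW$, we obtain maps of cyclotomic rings
$$\mathbb S[\mathrm BW]\to\mathbb S[\mathcal L\mathrm BW]\simeq\mathrm{THH}(\mathbb S[W])\to\mathrm{THH}(R).$$
Their composite is adjoint to an $\mathbb E_\infty$-map $\mathbb S[\mathrm BW]\to\mathrm{TC}(R)$.

**Proposition 3.1.2.** *The map $\mathrm{THH}(R)\to\mathrm{THH}(R)\otimes_{\mathbb S[\mathrm BW]}\mathbb S$ is a TC-cover. As an $\mathbb E_\infty$-algebra over $\mathrm{THH}(R)$, its target is equivalent to $\mathrm{THH}(R/\mathbb S[W])$.*

*Proof.* The first claim is Proposition 2.2.3(1). For the second, we may assume that $R=\mathbb S[W]$.

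Write $\mathcal L\mathrm BW=\Omega^\infty l$. Based loops and constant loops give maps $u:w\to l$ and $\iota:\Sigma w\to l$, which together identify $l$ with $w\oplus\Sigma w$. The projection $\mathrm{THH}(\mathbb S[W])\to\mathbb S[W]$ is induced by a map $f:l\to w$ with $fu\simeq\mathrm{id}$.

The composite $f\iota$ is null, since $\Sigma w$ has odd cells and $w$ has even homotopy groups. Hence $f$ exhibits $w$ as the cofiber of $\iota$. The functor $\mathbb S[\Omega^\infty(-)]$ preserves this pushout, which proves the claim. ∎

### 3.2. An evenness theorem

In this subsection, constructions are not implicitly completed. We begin with a universal case.

**Proposition 3.2.1.** *Let $P$ be an $\mathbb E_\infty$-ring with $\pi_*P=\mathbb Z_{(p)}[x_1,x_2,\dots]$, where each $x_i$ has positive even degree. Choose a map*
$$w=\mathrm{MU}\oplus\bigoplus_i\Sigma^{|x_i|}\mathrm{MU}\longrightarrow\mathrm{gl}_1P$$
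*that sends the bottom cells to $1+p$ and to the $x_i$. Then $X=\mathrm{THH}(P/\mathbb S[W])\otimes_P\mathbb F_p$ is even, and $\pi_0X=\mathbb F_p$.*

*Proof.* Write $k=\mathbb F_p$. We work in the pointed category of augmented $\mathbb E_\infty$-$k$-algebras, where the suspension is $\Sigma C=k\otimes_Ck$. There is a cofiber sequence
$$C_1=k\otimes_{\mathbb S[W]}P\ \longrightarrow\ C_2=k\otimes_{\mathbb S[W]}k\ \longrightarrow\ C_3=k\otimes_Pk.$$
Its suspension is
$$X\ \longrightarrow\ Y=\mathrm{THH}(k/\mathbb S[W])\ \longrightarrow\ Z=\mathrm{THH}(k/P).$$
All three $C_i$ are connective with $\pi_0=k$, so the same holds for $X$, $Y$ and $Z$.

*Step 1: $Y$ is even.* The unit $1+p$ maps to $1$ in $k$, so $\mathbb S[W]\to k$ factors through the augmentation. Thus $C_2\simeq(k\otimes k)\otimes_kk[\mathrm BW]$, and
$$Y\simeq\mathrm{THH}(k)\otimes_kk[\mathrm B^2W].$$
This is even by Bökstedt periodicity and Recollection 2.1.3.

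*Step 2: $\pi_*Y\to\pi_*Z$ is surjective.* Put $x_0=p$. The Künneth spectral sequence for $C_3$ has exterior $\mathrm E^2$-page, generated by odd classes $\sigma x_i$ ($i\geq0$) on the $1$-line. It therefore collapses.

There are no multiplicative extensions, even when $p=2$. Indeed, the square of a class on the $1$-line has even degree and filtration less than $2$. It therefore lies on the $0$-line, which is zero in positive degrees. So $\pi_*C_3=\Lambda(\sigma x_0,\sigma x_1,\dots)$. For the same reasons, $\mathrm H_*(\mathrm BW;k)$ is exterior on odd classes.

Each $x_i$ is the image of a class $a_i$ in the augmentation ideal of $\pi_*\mathbb S[W]$. For $i>0$, take the bottom cell of the corresponding Wilson space. For $i=0$, take $q-1$, where $q$ is the generator of $\pi_0W$ that maps to $1+p$. By naturality of suspension, the composite $k[\mathrm BW]\to C_2\to C_3$ sends $\sigma a_i$ to $\sigma x_i$. Hence $\mathrm H_*(\mathrm BW;k)\to\pi_*C_3$ has an algebra section.

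The map of Künneth spectral sequences for $k[\mathrm B^2W]\to Z$ is then surjective on $\mathrm E^2$-pages. Both $\mathrm E^2$-pages are divided power algebras on even classes, so both spectral sequences collapse. Thus $\mathrm H_*(\mathrm B^2W;k)\to\pi_*Z$ is surjective, and this map factors through $\pi_*Y$.

*Step 3: descent.* The map $X\to Y$ is $1$-connective, so $X$ is the totalization of its Čech nerve [HRW, Proposition 2.3.5].

The Puppe sequence gives $Y\simeq X\otimes_{C_3}k$. It follows that $\pi_*Y$ is a comodule algebra over the Hopf algebra $\pi_*Z=\pi_*(k\otimes_{C_3}k)$, and that the homotopy groups of the Čech nerve form its cobar complex. The augmentation of $X$ induces a map of comodule algebras $\pi_*Y\to\pi_*Z$. Up to the antipode, this is the map of Step 2.

A connected comodule algebra that surjects onto a connected Hopf algebra over a field is a cofree comodule (Milnor–Moore; see [Rav, Theorem A1.1.17]). So the descent spectral sequence is concentrated on its $0$-line, and $\pi_*X$ injects into $\pi_*Y$. Step 1 finishes the proof. ∎

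The next definition gives us control of $p$-torsion in $\mathrm{TC}$.

**Definition 3.2.2.** A cyclotomic ring $A$ is *clean* if it is even and one of the following holds:

- (a) $p$ is a nonzerodivisor in $\pi_*A$;
- (b) $A$ is a cyclotomic $\mathrm{THH}(\mathbb F_p)$-algebra, and the Bökstedt class $\mu\in\pi_2\mathrm{THH}(\mathbb F_p)$ is a nonzerodivisor in $\pi_*A$.

**Theorem 3.2.3.** *If $R$ is admissible, there is a Wilson spectrum $w$ and a map $w\to\mathrm{gl}_1R$ such that the $p$-completion of $\mathrm{THH}(R)\otimes_{\mathbb S[\mathrm BW]}\mathbb S$ is clean.*

*Proof.* First choose an $\mathbb E_\infty$-map $P\to R$, with $P$ as in Proposition 3.2.1. If $R$ is an $\mathrm{MU}$-algebra, for example a discrete ring, take $P=\mathrm{MU}_{(p)}$. In general, take the $p$-localization of the ring $\mathrm{MW}$ of [HRW, Theorem 3.2.10 and Remark 3.2.11]. This ring has polynomial homotopy, and it maps to every even $\mathbb E_\infty$-ring because it has even $\mathbb E_\infty$-cells.

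Let $w_1\to\mathrm{gl}_1P$ and $X$ be as in Proposition 3.2.1. Since $\pi_0R$ is generated by units, there is a Wilson spectrum $w_2\to\mathrm{gl}_1R$ such that $\mathbb S[W_2]\to R$ is surjective on homotopy groups [HRW, Proposition 3.1.8]. Put
$$w=w_1\oplus w_2,\qquad S=P\otimes\mathbb S[W_2],\qquad M=\mathrm{THH}(R/\mathbb S[W]),\qquad R_0=\pi_0R/p.$$
By Proposition 3.1.2, we must study the $p$-completion of $M$.

*Claim: $N=M\otimes_RR_0$ is even, and its homotopy groups are flat over $R_0$.*

The ring $\pi_*S$ is a localization of a polynomial ring, and it surjects onto $\pi_*R$. By condition (1) of Definition 1.1.1, $S\to R$ is a $p$-quasiregular quotient. The proof of [HRW, Proposition 4.2.5] shows that the $p$-completion of $\mathrm{THH}(R/S)$ is even, with homotopy $p$-completely flat over $\pi_*R$. Hence $\mathrm{THH}(R/S)\otimes_RR_0$ is even, with homotopy groups flat over $R_0$.

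Transitivity of relative $\mathrm{THH}$ gives $M\otimes_{\mathrm{THH}(P/\mathbb S[W_1])}P\simeq\mathrm{THH}(R/S)$, and therefore
$$N\otimes_X\mathbb F_p\simeq\mathrm{THH}(R/S)\otimes_RR_0.$$
Tensor the Postnikov filtration of $X$ over $X$ with $N$. By Proposition 3.2.1, this gives a filtration of $N$ by increasingly connective $R_0$-modules, whose layers are
$$\Sigma^{2j}\,(N\otimes_X\mathbb F_p)\otimes_{\mathbb F_p}\pi_{2j}X.$$
The layers are even and have flat homotopy groups, so the claim follows.

Suppose now that $\pi_*R$ is $p$-torsion-free. The Postnikov layers of the $R$-module $R/p$ are even suspensions of discrete $R_0$-modules. By the claim, $M/p=M\otimes_RR/p$ is even. So the $p$-completion of $M$ is even and satisfies (a).

Suppose instead that $R$ is a discrete $\mathbb F_p$-algebra. Then $M=N$ is even. Moreover,
$$M/\mu\simeq M\otimes_{\mathrm{THH}(\mathbb F_p)}\mathbb F_p\simeq\mathrm{THH}(R/\mathbb F_p[W]).$$
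The cotangent complex of $R$ over $\mathbb F_p$ has Tor-amplitude in $[0,1]$ [BMS, Lemma 4.34]. So $\mathbb F_p[W]\to R$ is a quasiregular quotient, and $M/\mu$ is even by [HRW, Proposition 4.2.5]. Since $M$ and $M/\mu$ are both even, $\mu$ is a nonzerodivisor, and (b) holds. ∎

## §4. Comparison theorems

We now remove the odd homotopy groups of $\mathrm{TC}$ by further TC-covers, and deduce the results of §1.1 and §1.2.

### 4.1. Classes in degree $-1$

**Proposition 4.1.1.** *For every connective $\mathbb E_\infty$-ring $R$, there is a map $R\to R'$ of connective $\mathbb E_\infty$-rings such that $\mathrm{THH}(R)\to\mathrm{THH}(R')$ is a TC-cover and $\pi_{-1}\mathrm{TC}(R')=0$.*

*Proof.* Put $R_0=\pi_0R/p$. Since $\mathrm H^2_{\text{ét}}(R_0,\mathbb Z/p)=0$, every class in $\mathrm H^1_{\text{ét}}(R_0,\mathbb Z/p)$ lifts to a $\mathbb Z_p$-torsor. Lift this torsor to a tower of finite étale $R$-algebras $R_j$, with Galois groups $\mathbb Z/p^j$, and let $\widetilde R$ be its colimit.

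We claim that $\mathrm{THH}(R)\to\mathrm{THH}(\widetilde R)$ is a TC-cover. Let $\mathbb Z\subset\mathbb Z_p$ act on $\widetilde R$, with generator $\gamma$.

The map $R\to\widetilde R^{\mathrm h\mathbb Z}$ is an equivalence. To see this, tensor with $R_0$ and trivialize the torsor by a faithfully flat base change. The statement then says that, on locally constant functions from $\mathbb Z_p$ to an $\mathbb F_p$-algebra, the difference operator is surjective and its kernel is the constants.

By étale base change, $\mathrm{THH}(\widetilde R)\simeq\mathrm{THH}(R)\otimes_R\widetilde R$ [Mat]. Hence $\mathrm{THH}(R)\simeq\mathrm{THH}(\widetilde R)^{\mathrm h\mathbb Z}$ as cyclotomic rings. This gives a map $\mathbb S^{\mathrm B\mathbb Z}\to\mathrm{TC}(R)$, and a map of cyclotomic rings
$$\mathrm{THH}(R)\otimes_{\mathbb S^{\mathrm B\mathbb Z}}\mathbb S\to\mathrm{THH}(\widetilde R).$$

We show that the latter is an equivalence, by the unipotence argument used in [BHLS]. For a spectrum $T$ with a $\mathbb Z$-action, the map $T^{\mathrm h\mathbb Z}\otimes_{\mathbb S^{\mathrm B\mathbb Z}}\mathbb S\to T$ commutes with colimits in $T$. It is an equivalence for the trivial action on $\mathbb S$. It is therefore an equivalence whenever $\gamma-1$ acts locally nilpotently on $\pi_*T$. This condition holds for $T=\mathrm{THH}(\widetilde R)/p$, which is a filtered colimit of $p$-power torsion spectra with actions of finite $p$-groups. The claim now follows from Proposition 2.2.3(2).

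Take the tensor product of the rings $\widetilde R$ over all classes in $\mathrm H^1_{\text{ét}}(R_0,\mathbb Z/p)$. Repeat this construction countably many times, and let $R'$ be the colimit. By Lemma 2.2.2, $\mathrm{THH}(R)\to\mathrm{THH}(R')$ is a TC-cover. By construction, $\mathrm H^1_{\text{ét}}(\pi_0R'/p,\mathbb Z/p)=0$. By Recollection 2.1.4(3), the derived $p$-complete group $\pi_{-1}\mathrm{TC}(R')$ is zero modulo $p$, and so it vanishes. ∎

### 4.2. Classes in positive odd degrees

**Lemma 4.2.1.** *Let $A$ be a clean cyclotomic ring.*

1. *$A$ is a test ring, and every TC-cover of $A$ is clean.*
2. *In even degrees, $\pi_*\mathrm{TC}(A)\to\pi_*\mathrm{TC}^-(A)$ is injective, and $\pi_*\mathrm{TC}(A)$ is $p$-torsion-free.*

*Proof.* The ring $\pi_*A$ is either $p$-torsion-free or killed by $p$, so $A$ is a test ring. A TC-cover of $A$ is then even and $p$-completely flat over $A$. Such flatness preserves conditions (a) and (b) of Definition 3.2.2. This proves (1).

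In (2), injectivity holds because $\mathrm{TP}(A)$ is even. It remains to show that $\pi_*\mathrm{TC}^-(A)$ is $p$-torsion-free. This ring is complete with respect to a nonzerodivisor $t$, with quotient $\pi_*A$ [HRW, Lemma 2.2.12]. So any element that is a nonzerodivisor modulo $t$ is a nonzerodivisor. In case (a), this applies to $p$. In case (b), we have $p=tu$ in $\pi_*\mathrm{TC}^-(\mathbb F_p)$, for a suitable choice of $t$ and a lift $u$ of $\mu$ [NS, §IV.4]. The observation then applies to $u$. ∎

**Proposition 4.2.2.** *If $A$ is clean and $\pi_{-1}\mathrm{TC}(A)=0$, then there is a TC-cover $A\to A'$ such that $A'$ is TC-even and $\pi_*\mathrm{TC}(A')$ is $p$-torsion-free.*

*Proof.* Let $x\in\pi_{2i-1}\mathrm{TC}(A)=\pi_{2i-1}\mathrm{gl}_1\mathrm{TC}(A)$, with $i\geq1$. We first extend $x$ to a map from $\Sigma^{2i-1}\mathrm{MU}$. Put
$$F=\mathrm{fib}\big(\mathrm{gl}_1\mathrm{TC}(A)\to\mathrm{gl}_1\mathrm{TC}^-(A)\big).$$
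The target of this map is even, so $x$ lifts to $F$. By Lemma 4.2.1(2), the map is injective on even homotopy groups, so $F$ has only odd homotopy groups. The spectrum $\Sigma^{2i-1}\mathrm{MU}$ is obtained from $S^{2i-1}$ by attaching cells along maps from even-dimensional spheres. Hence there is no obstruction to extending the lift of $x$.

Summing over all such $x$, we obtain a Wilson spectrum $w$ and a map $\Sigma w\to\mathrm{gl}_1\mathrm{TC}(A)$. Put $A_1=A\otimes_{\mathbb S[\mathrm BW]}\mathbb S$. This ring has the following properties.

- It is a TC-cover of $A$, by Proposition 2.2.3, and so it is clean.
- The composite $\Sigma w\to\mathrm{gl}_1\mathrm{TC}(A_1)$ is null. So every class of $\mathrm{TC}(A)$ in positive odd degree maps to zero in $\mathrm{TC}(A_1)$.
- The map $A\to A_1$ is $1$-connective, because $\mathrm BW$ is connected. So $\pi_{-1}\mathrm{TC}(A_1)=0$, by Recollection 2.1.4(2).

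We may therefore iterate, obtaining a sequence $A\to A_1\to A_2\to\cdots$. Its colimit $A'$ is a TC-cover of $A$, and so it is clean.

The uncompleted colimit of the spectra $\mathrm{TC}(A_j)$ is even by construction. Its homotopy groups are $p$-torsion-free by Lemma 4.2.1(2). Both properties pass to its $p$-completion, which is $\mathrm{TC}(A')$. ∎

### 4.3. Proofs of the main results

*Proof of Theorems 1.1.3 and 1.2.1.* Let $R$ be admissible. Choose $w$ as in Theorem 3.2.3 and $R\to R'$ as in Proposition 4.1.1, and put
$$A=\mathrm{THH}(R')\otimes_{\mathbb S[\mathrm BW]}\mathbb S.$$
By Lemma 2.2.2, $A$ is a TC-cover of the clean ring $\mathrm{THH}(R)\otimes_{\mathbb S[\mathrm BW]}\mathbb S$. It is therefore clean, and it is a TC-cover of $\mathrm{THH}(R)$. The map $\mathrm{THH}(R')\to A$ is $1$-connective, so $\pi_{-1}\mathrm{TC}(A)=0$.

Proposition 4.2.2 now gives a TC-cover $\mathrm{THH}(R)\to A\to A'$ with $A'$ TC-even and $\pi_*\mathrm{TC}(A')$ $p$-torsion-free. Both theorems follow from Proposition 2.3.2, with $B=\mathrm{TC}(A')$. ∎

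*Proof of Corollary 1.1.4.* For a strictly henselian local ring of residue characteristic $p$, the cyclotomic trace is a $p$-adic equivalence [CMM, Theorem C]. By [DGM], the same holds for any connective ring spectrum with such a ring as its $\pi_0$. The trace is a map of $\mathbb E_\infty$-rings, so Theorem 1.1.3 applies. ∎

*Proof of Corollary 1.1.5.* If the residue characteristic is not $p$, then $\mathrm K(\mathcal O)\simeq\mathrm{ku}$ after $p$-completion, by the rigidity theorems of Gabber and Suslin. This is a test ring, with $\pi_{2i}=\mathbb Z_p(i)$ for $i\geq0$.

If the residue characteristic is $p$, then $\mathrm K(\mathcal O)\simeq\mathrm{TC}(\mathcal O)\simeq\mathrm{TC}(\mathcal O^\wedge_p)$ by [CMM, Theorem C]. The ring $\mathcal O^\wedge_p$ is a regular local domain, so it is either $p$-torsion-free or an $\mathbb F_p$-algebra. It is quasisyntomic by [BMS, §4]. So it is admissible, and Theorem 1.1.3 applies. ∎

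## §5. Koszulity

In this section we prove Theorem 1.3.1. The argument is algebraic and does not depend on the earlier sections. As in §3, the point is that the logarithmic derivatives of units account for all differential forms.

### 5.1. Modules over exterior algebras

**Definition 5.1.1.** Let $V$ be an $\mathbb F_p$-vector space, placed in degree $1$, and let $M$ be a nonnegatively graded right $\Lambda(V)$-module. Put
$$h^m_j(M)=\mathrm{Tor}^{\Lambda(V)}_j(M,\mathbb F_p)_{j+m}.$$
We say that $M$ has *regularity at most $c$* if $h^m_j(M)=0$ for all $m>c$ and all $j$.

The connecting maps of a short exact sequence go from $h^m_j$ to $h^{m+1}_{j-1}$.

**Lemma 5.1.2.**

1. *Modules of regularity at most $c$ are closed under extensions.*
2. *Let $V_0\subset V$. If a $\Lambda(V)$-module has regularity at most $c$ over $\Lambda(V_0)$, then it has regularity at most $c$ over $\Lambda(V)$.*
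3. *If $M$ has regularity at most $c$ over $\Lambda(V_0)$, then $M\otimes_{\Lambda(V_0)}\Lambda(V)$ has regularity at most $c$ over $\Lambda(V)$.*

*Proof.* Part (1) follows from the long exact sequence, and part (3) from flat base change. For (2), use the spectral sequence
$$\mathrm{Tor}_i^{\Lambda(V/V_0)}\big(\mathrm{Tor}_j^{\Lambda(V_0)}(M,\mathbb F_p),\mathbb F_p\big)\Longrightarrow\mathrm{Tor}^{\Lambda(V)}_{i+j}(M,\mathbb F_p).$$
The inner group lies in degrees at most $j+c$. The field $\mathbb F_p$ has a linear resolution over an exterior algebra, so the displayed term lies in degrees at most $i+j+c$. ∎

### 5.2. Fields of characteristic $p$

Let $F$ be a field of characteristic $p$, with $p$-basis $\{b_\alpha\}$. Let $V_0$ be the $\mathbb F_p$-vector space with basis $\{\mathrm{dlog}\,b_\alpha\}$. The de Rham complex $\Omega=\Omega_F^*$ is then the free $\Lambda(V_0)$-module $F\otimes\Lambda(V_0)$, so $h^m_j(\Omega)=0$ for $m\geq1$. Write $B\subset Z\subset\Omega$ for the submodules of exact and closed forms.

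**Proposition 5.2.1.** *The modules $B$ and $Z$ have regularity at most $1$ over $\Lambda(V_0)$. If $F$ is separably closed, so does $\mathrm K^M_*(F)/p$.*

*Proof.* The differential $d$ and the Cartier operator $C$ both commute with right multiplication by $\mathrm{dlog}\,b_\alpha$. So we have exact sequences of $\Lambda(V_0)$-modules
$$0\to Z^*\to\Omega^*\xrightarrow{\ d\ }B^{*+1}\to0,\qquad 0\to B^*\to Z^*\xrightarrow{\ C\ }\Omega^*\to0.$$
Let $m\geq2$. The first sequence gives $h^m_j(B)\cong h^m_{j-1}(Z)$, and the second gives $h^m_j(B)\cong h^m_j(Z)$. Since $h^m_{-1}=0$, all of these groups vanish by induction on $j$.

If $F$ is separably closed, then $1-C:Z\to\Omega$ is surjective. Its kernel is $\mathrm K^M_*(F)/p$, by the theorem of Bloch–Kato and Gabber [BK, §2]. For $m\geq2$, the outer terms of the exact sequence
$$h^{m-1}_{j+1}(\Omega)\to h^m_j(\mathrm K^M_*(F)/p)\to h^m_j(Z)$$
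vanish, and hence so does the middle term. ∎

### 5.3. Fields of mixed characteristic

**Recollection 5.3.1** ([BK, §§4–5])**.** Let $E$ be as in case (2) of Theorem 1.3.1. Write $F$ for its residue field, $\pi$ for a uniformizer, and $e$ for the valuation of $p$. Put $e'=ep/(p-1)$.

Filter $\mathrm K^M_*(E)/p$ by ideals $U^i$, where $U^0$ is the whole ring and, for $i\geq1$, $U^i$ is generated by the units congruent to $1$ modulo $\pi^i$. Since $F$ is separably closed, $U^i=0$ for $i\geq e'$. The remaining layers are
$$\mathrm{gr}^0\cong \mathrm K^M_*(F)/p\ \oplus\ \big(\mathrm K^M_{*-1}(F)/p\big)\cdot\{\pi\},$$
and, for $0<i<e'$,
$$\mathrm{gr}^i\cong\begin{cases}\Omega^{*-1}&\text{if }p\nmid i,\\[2pt] \Omega^{*-1}/Z^{*-1}\ \oplus\ \big(\Omega^{*-2}/Z^{*-2}\big)\cdot\{\pi\}&\text{if }p\mid i.\end{cases}$$
For $i>0$, the form $x\,\mathrm{dlog}\,y_1\wedge\dots\wedge\mathrm{dlog}\,y_r$ corresponds to the symbol $\{1+\tilde x\pi^i,\tilde y_1,\dots,\tilde y_r\}$, where tildes denote lifts.

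*Proof of Theorem 1.3.1.* Our hypotheses imply that $\{a,a\}=\{a,-1\}=0$ modulo $p$, so $\mathrm K^M_*(E)/p$ is a $\Lambda$-algebra. We must show that it has regularity at most $1$.

In case (1), this follows from Proposition 5.2.1 and Lemma 5.1.2(2).

In case (2), embed $V_0$ in $E^\times/p$ by lifting a $p$-basis of $F$, and put $V_1=V_0\oplus\mathbb F_p\{\pi\}$. The isomorphisms of Recollection 5.3.1 are given by symbols, so they respect multiplication by $V_0$. There are three kinds of layer.

- The layer $\mathrm{gr}^0$ is $(\mathrm K^M_*(F)/p)\otimes_{\Lambda(V_0)}\Lambda(V_1)$.
- If $p\nmid i$, then $\mathrm{gr}^i$ is free over $\Lambda(V_0)$ on generators of degree $1$.
- If $p\mid i>0$, then $\mathrm{gr}^i$ is $B\otimes_{\Lambda(V_0)}\Lambda(V_1)$, because $d$ identifies $\Omega^{*-1}/Z^{*-1}$ with $B^*$.

By Proposition 5.2.1 and Lemma 5.1.2, each layer has regularity at most $1$ over $\Lambda(V_1)$. The filtration is finite, so the same holds for $\mathrm K^M_*(E)/p$. By Lemma 5.1.2(2), it then has regularity at most $1$ over $\Lambda$.

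In both cases, the kernel $J$ of $\Lambda\to\mathrm K^M_*(E)/p$ lies in degrees at least $2$. The regularity bound then shows that $\mathrm{Tor}^\Lambda_j(J,\mathbb F_p)$ is concentrated in degree $j+2$, so $J$ is a Koszul module. Finally, a quotient of a Koszul algebra that has regularity at most $1$ over it is itself Koszul [PP, Chapter 2, §5]. ∎
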